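# Harmonic Weak Siegel-Maaß Forms of Degree $n$

Claude

*Autonomous unpublished manuscript*

## Holomorphic Shadows and Jacobi Principal Parts

We extend the Bruinier-Funke theory of harmonic weak Maaß forms to the Siegel modular group of every degree $n\ge2$. Every holomorphic Siegel cusp form of weight $k\ge n+2$ is the shadow of a harmonic form that grows exponentially and has no singularities. In these weights, this solves a problem raised by Westerholt-Raum. We also classify all such harmonic forms. Their exponential growth is carried by a finite principal part built from Jacobi forms, and every principal part occurs exactly once. The Bruinier-Funke pairing becomes a sum of Petersson products of Jacobi forms.

∎ real-analytic Siegel modular forms
∎ Fourier-Jacobi coefficients
∎ Koecher principle

MSC Primary 11F46
MSC Secondary 11F37, 11F50

Three facts proved by Bruinier and Funke [BF04] underlie most applications of harmonic weak Maaß forms. In negative weight, such a form is determined by its principal part, which can be prescribed at will. The $\xi$-operator maps onto the space of cusp forms. Finally, the Petersson product of a shadow with a cusp form can be read off from the principal part.

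There is a corresponding theory for Jacobi forms [BR10; CR10; WR12], motivated in part by the Fourier-Jacobi coefficients of real-analytic Siegel modular forms. For Siegel modular forms themselves, the Koecher principle stands in the way, since a holomorphic form cannot have a pole at the boundary. Bringmann, Raum, and Richter [BRR12] studied harmonic forms of degree 2 modeled on Eisenstein series. In the Hilbert case, Bruinier [Bru12] replaced weak Maaß forms by Whittaker forms, which are not modular. Closest to our subject is [WR15], where Westerholt-Raum constructs preimages of non-holomorphic Saito-Kurokawa lifts in degree 2 by allowing meromorphic singularities. He remarks there that it is unclear how to construct harmonic weak Siegel-Maaß forms whose image under the raising operator is holomorphic.

We construct such forms in every degree, without singularities, and prove all three facts for them.

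**The definition.** Let $n\ge2$ and $k\ge n+2$, with $nk$ even; for odd $nk$ there are no nonzero forms. We consider functions $f(Z;u)$ of weight $\det^k\otimes(\mathrm{Sym}^2)^\vee$, whose values are quadratic forms in $u\in\mathbb C^n$. The lowering operator turns $f$ into a tensor $\mathrm Lf$ with four arguments. Contracting the raising operator yields a function $\xi f$ of scalar weight $k$, the *shadow* of $f$. We call $f$ *harmonic* if $\mathrm Lf$ is totally symmetric and $\xi f$ is holomorphic.

The space $\mathrm H_k$ consists of the harmonic forms for $\mathrm{Sp}_n(\mathbb Z)$ of at most exponential growth whose Fourier terms of singular index have a square integrable sum; see Definition 1.1. For $n=1$, the map $f\mapsto y^{k-2}\overline f$ turns this into the usual definition of harmonic weak Maaß forms of weight $2-k$ with cuspidal shadow.

**Principal parts.** Write $Z=\left(\begin{smallmatrix}\tau&z\\z^t&\omega\end{smallmatrix}\right)$ with $\tau$ of degree $n-1$, and set $y'=\det(\operatorname{Im}Z)/\det(\operatorname{Im}\tau)$. The role of $q^{-m}$ is played by
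$$\Psi_\phi(Z;u)=\phi(\tau,z)\,e^{2\pi im\omega}\,(4\pi y')^{n+1-k}e^{4\pi my'}\,u_n^2,\tag{0.1}$$
where $\phi\in\mathrm J^{\rm cusp}_{k,m}$ is a Jacobi cusp form of degree $n-1$. These functions lie in a finite dimensional space $\mathrm P_{k,m}$ of principal parts, defined in §2.1. For $n=2$ we show that $\mathrm P_{k,m}\cong\bigoplus_{\ell=2}^k\mathrm J^{\rm cusp}_{\ell,m}$.

**Theorem I.** *For every $f\in\mathrm H_k$ there are unique $\Psi_m\in\mathrm P_{k,m}$, $m\geq1$, almost all zero, such that $f-\sum_m\Psi_m$ grows at most polynomially as $y'\to\infty$, locally uniformly in $(\tau,z)$. The resulting map*
$$\mathrm H_k\longrightarrow\bigoplus_{m\ge1}\mathrm P_{k,m}$$
*is an isomorphism.*

Harmonic forms are eigenfunctions of the whole center of the enveloping algebra (Remark 1.2). So moderate growth is not automatic for them, contrary to what Miatello and Wallach [MW89] conjectured in higher rank. Theorem I describes what remains of the Koecher principle.

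**Shadows.** Let $\mathrm S_k$ be the space of Siegel cusp forms of degree $n$ and weight $k$. Write $G_m$ for the Fourier-Jacobi coefficients of $G\in\mathrm S_k$.

**Theorem II.** *The operator $\xi$ maps $\mathrm H_k$ onto $\mathrm S_k$. If $f\in\mathrm H_k$ has principal part $\sum_m\Psi_{\phi_m}$, then for all $G\in\mathrm S_k$*
$$\langle\xi f,G\rangle=-(4\pi)^{n-k}\sum_m\langle\phi_m,G_m\rangle.\tag{0.2}$$
*For an arbitrary principal part, the same formula holds with $\phi_m$ defined by (2.3).*

In particular, a principal part belongs to a form with vanishing shadow if and only if it is orthogonal to all cusp forms. In degree 1 this is Borcherds's criterion [Bor99].

**The method.** The construction in Section 2 combines truncated Poincaré series with a Bochner inequality. The shadows of the forms attached to (0.1) are multiples of the Poincaré series that Kohnen and Skoruppa [KS89] introduced in degree 2. Related special functions on $\mathrm{Sp}_2(\mathbb R)$ were studied by Hirano [Hir01].

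The main work is the classification. A single Fourier coefficient of a harmonic function ranges over an infinite dimensional space, so it cannot be treated by separating finitely many Whittaker functions as in [BF04; MT18]. In Section 3 we show that it satisfies both a heat equation and wave equations, and we expand it into plane waves. This is a quantitative variant of Helgason's Poisson representation [Hel84].

For indefinite indices, the maximum principle for the heat equation then forces decay. For positive definite indices, growing plane waves can only point in finitely many rational directions. In Section 4 we assemble these growing waves into Jacobi forms.

# 1 Preliminaries

**§1.1 Coordinates and weights.** Set $\kappa=k-n-1\ge1$ and $\Gamma=\mathrm{Sp}_n(\mathbb Z)$. For a square matrix $M$, write $M[v]=v^tMv$ and $e(M)=\exp(2\pi i\operatorname{tr}M)$. Let $\mathcal C$ be the cone of positive definite real matrices of size $n$.

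To $Z=X+iY$ in the Siegel upper half space $\mathbb H_n$ we attach $W=(4\pi Y)^{-1}\in\mathcal C$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{Sp}_n(\mathbb R)$ and $J=cZ+d$, we have
$$W(\gamma Z)=JWJ^t+(2\pi i)^{-1}Jc^t.\tag{1.1}$$
As in Shimura's theory of nearly holomorphic forms [Shi00], we use $Z$ and $W$ as independent variables in place of $Z$ and $\overline Z$.

In the block notation of the introduction, put $y=\operatorname{Im}\tau$, $p=y^{-1}\operatorname{Im}z$, and $W_1=(4\pi y)^{-1}$. For $v=(v_1,v_n)$ with $v_1\in\mathbb C^{n-1}$,
$$W[v]=W_1[v_1]+w\,(v_n-p^tv_1)^2,\qquad w=W_{nn}=(4\pi y')^{-1}.\tag{1.2}$$
The Jacobi group $G^{\rm J}$ consists of the symplectic matrices with last row $(0,\dots,0,1)$. It preserves $w$, and its factors $J$ preserve the coordinate $u_n$ on $\mathbb C^n$. We set $\Gamma^{\rm J}=G^{\rm J}(\mathbb Z)$ and $V=\{u\in\mathbb C^n:u_n=0\}$.

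A function of weight $(k,r)$ takes values in $r$-linear forms on $\mathbb C^n$, with slash action
$$(f|\gamma)(Z;u_1,\dots,u_r)=\det(J)^{-k}f(\gamma Z;Ju_1,\dots,Ju_r).$$
For $r=2$ we always assume symmetry. We then also view $f$ as a linear form $f(B)$ on symmetric matrices, with $f(uu^t)=f(u,u)=f(u)$. Let $|f|_W$ be the Hilbert-Schmidt norm of $f(W^{1/2}\cdot,\dots,W^{1/2}\cdot)$. The norm $\|f\|=\det(Y)^{k/2}|f|_W$ is invariant.

Petersson products of Siegel and Jacobi forms are taken with the densities $\det(Y)^\kappa$ and $\det(y)^\kappa e^{-4\pi my[p]}$, respectively, against Lebesgue measure.

**§1.2 Differential operators.** For symmetric $A$, let $\mathrm D_A$ be the derivative in $Z$ in direction $A$ at fixed $W$. Let $\mathrm L_A$ be the derivative in $W$ in direction $A$ at fixed $Z$. These operators commute. Write $\mathrm E=\mathrm L_W$ for the Euler operator, acting on components.

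By (1.1), the $\mathrm L_A$ combine to a covariant lowering operator $\mathrm L$ from weight $(k,r)$ to weight $(k,r+2)$. The raising operator is
$$\mathrm R_Af=(2\pi i)^{-1}\mathrm D_Af+\mathrm L_{WAW}f-k\operatorname{tr}(WA)f+\sum_if(u_1,\dots,WAu_i,\dots,u_r).$$
The formal adjoint $\mathrm L^*$ is minus the contraction of $\mathrm R$ with two arguments. Fix an orthonormal basis $A_\alpha$ of the real symmetric matrices. In weight $(k,2)$ we set
$$\xi f=-\mathrm L^*f=\sum_\alpha(\mathrm R_{A_\alpha}f)(A_\alpha).$$

After scaling and adding a constant, the Casimir operator acts on the irreducible weight $(\ell_1\ge\dots\ge\ell_n)$ by the elliptic operator
$$\Delta=\mathrm L^*\mathrm L+\tfrac14\sum_i\big((k-i)^2-(\ell_i-i)^2\big).\tag{1.3}$$
It commutes with all covariant operators. The constant in (1.3) is $\kappa$ in weight $(k,2)$, which has highest weight $(k,\dots,k,k-2)$.

Besides its totally symmetric component, $\mathrm Lf$ has components of weights $(k,\dots,k,k-1,k-3)$ and $(k,\dots,k,k-2,k-2)$. Their constants are $2\kappa$ and $2\kappa+1$.

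All three constants are positive and $\Gamma\backslash\mathbb H_n$ is complete. Hence, in these three weights, $\Delta$ is essentially self-adjoint and invertible on $L^2$. Since $\mathrm R^*\mathrm R-\mathrm L^*\mathrm L$ is constant, forms in the domain of $\Delta$ have square integrable first derivatives.

Suppose that $f$ has weight $(k,2)$ and $\mathrm Lf$ is totally symmetric. Then so are all $\mathrm L^jf$. Using $\sum A_\alpha^2=\frac{n+1}2$ we obtain
$$\xi f=(2\pi i)^{-1}\sum_\alpha\mathrm D_{A_\alpha}f(A_\alpha)+(\mathrm Ef)(W)-\kappa f(W).\tag{1.4}$$
Differentiating (1.4), and comparing with the contraction of $\mathrm R\mathrm Lf$, gives
$$\mathrm L\xi f=-\Delta f=(2\pi i)^{-1}\sum_\alpha\mathrm D_{A_\alpha}\mathrm L_{A_\alpha}f+(\mathrm E+1)(\mathrm E-\kappa)f.\tag{1.5}$$

**§1.3 Heights.** For $(c,d)\in\mathbb Z^{2n}$ put $Q_Z(c,d)=Y[c]+Y^{-1}[Xc+d]$. If $(c,d)$ is the last row of $\gamma\in\Gamma$, then $y'(\gamma Z)=Q_Z(c,d)^{-1}$. Define
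$$\mathrm{ht}(Z)=\max_{(c,d)\ne0}Q_Z(c,d)^{-1},\qquad h(W)=\max_{0\ne d\in\mathbb Z^n}W[d]^{-1}.$$
The function $\mathrm{ht}$ is $\Gamma$-invariant, and $\mathrm{ht}(Z)\ll h(W)+\|W\|$.

For symmetric $T$, let $|T|_W$ be the sum of the absolute values of the eigenvalues of $TW^{-1}$, and set $|T|=|T|_1$.

On a Siegel set, $Y$ is comparable to a diagonal matrix with entries $1\ll y_1\ll\dots\ll y_n$. There $W$ is bounded and $\mathrm{ht}(Z)\asymp h(W)\asymp\operatorname{tr}Y\asymp y_n$. Moreover,
$$|T|_W\asymp\sum_{i,j}|T_{ij}|\sqrt{y_iy_j}.\tag{1.6}$$
The number of $(c,d)$ with $Q_Z(c,d)\le1$ is $O(\det(Y)^{1/2})$. Since $n\ge2$, this bound is square integrable on Siegel sets for the invariant measure $\det(Y)^{-n-1}dX\,dY$.

**§1.4 Harmonic weak Siegel-Maaß forms.** Recall that a smooth function $f$ of weight $(k,2)$ is harmonic if $\mathrm Lf$ is totally symmetric and $\mathrm L\xi f=0$. It is then real-analytic by (1.5). If $f$ is $\Gamma$-invariant, we write
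$$f=\sum_Tf_T(W)\,e(TZ),\qquad f^{\rm sing}=\sum_{\det T=0}f_T(W)\,e(TZ),$$
where $T$ runs through half-integral symmetric matrices.

**Definition 1.1.** The space $\mathrm H_k$ of harmonic weak Siegel-Maaß forms consists of the harmonic functions $f$ on $\mathbb H_n$ that satisfy the following conditions:

(i) We have $f|\gamma=f$ for all $\gamma\in\Gamma$.

(ii) On every Siegel set, $\|f\|=O(e^{a\operatorname{tr}Y})$ for some $a>0$.

(iii) On every Siegel set, $\|f^{\rm sing}\|$ is square integrable.

Interior elliptic estimates for $\Delta$ are uniform on $\mathbb H_n$ by homogeneity. They show that $f^{\rm sing}$ has polynomial growth on Siegel sets.

*Remark 1.2.* By the Poincaré-Birkhoff-Witt theorem, an invariant differential operator in weight $(k,2)$ is a sum of contractions of $\mathrm R^j\mathrm L^j$. The representation $\mathrm{Sym}^{2j+2}$ occurs once in $\mathrm{Sym}^j(\mathrm{Sym}^2)\otimes\mathrm{Sym}^2$. Applied to a harmonic $f$, each term is therefore a multiple of $(\mathrm L^*)^j\mathrm L^jf$, and by (1.3) a multiple of $f$. Thus $f$ is an eigenfunction of all invariant differential operators.

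# 2 Principal parts

**§2.1 Plane waves.** Let $g(x)=x^\kappa e^{1/x}$. For $T[v]\neq0$, define the plane wave
$$\Phi_{T,v}(W)(B)=\frac{B[v]}{T[v]}\;g\Big(\frac{W[v]}{T[v]}\Big).\tag{2.1}$$
It depends only on the line through $v$. Since $g+x^2g'-\kappa xg=0$, Equation (1.4) shows that $\Phi_{T,v}\,e(TZ)$ is harmonic and annihilated by $\xi$.

**Definition 2.1.** For $m\ge1$, let $\mathcal A_m$ be the space of harmonic functions $\Psi$ with $\xi\Psi=0$ that are finite sums
$$\Psi=e^{m/w}\,e(m\omega)\sum_i\phi_i(\tau,z)\,\Pi_i(W;u),$$
where the $\phi_i$ are holomorphic and the $\Pi_i$ are polynomial in $1/w$ and the entries of $W$. Let $\mathrm P_{k,m}\subset\mathcal A_m$ be the subspace of $\Gamma^{\rm J}$-invariant functions whose Fourier expansion is supported on $T>0$.

By (1.1), the group $G^{\rm J}(\mathbb R)$ acts on $\mathcal A_m$. The function $\Psi_\phi$ in (0.1) is a sum of plane waves with $v=e_n$, so it lies in $\mathrm P_{k,m}$.

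For fixed $\tau$, $z$, and $\operatorname{Re}\omega$, an element of $\mathcal A_m$ is $e^{2\pi my'}$ times a Laurent polynomial in $y'$. It therefore vanishes if it grows subexponentially for every $(\tau,z)$. This proves the uniqueness of the $\Psi_m$ in Theorem I.

**§2.2 The relation with Jacobi forms.** The next lemma will be used again in Section 4.

**Lemma 2.2.** *Let $\Psi(Z,W)$ be holomorphic on $\mathbb H_n\times\{W_{nn}\ne0\}$, where $W$ is complex symmetric. Suppose that $\Psi$ is $\Gamma^{\rm J}$-invariant of weight $(k,2)$ and that its Fourier expansion is supported on $T>0$. Then $\mathrm L_{uu^t}^r\Psi=0$ for all $u\in V$ and $r>k/2$.*

*Proof.* Every $\gamma\in G^{\rm J}(\mathbb Q)$ is the product of an element of $\Gamma^{\rm J}$ and an element with $c=0$. So $\Psi|\gamma$ again has positive definite Fourier support. It is also invariant under a congruence subgroup.

Restrict a component of $\Psi|\gamma$ to $Z=\mathrm{diag}(\tau_1,Z_2)$ and $W=\mathrm{diag}(x,W_2)$, with $Z_2$ and $W_2$ fixed. The result is entire in $x$. It has weight at most $k$ for a congruence subgroup of the copy of $\mathrm{SL}_2(\mathbb Z)$ in the first coordinate.

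By (1.1), the variable $E_2(\tau_1)-12x$ has weight 2. In the expansion in powers of this variable, the $r$-th coefficient has weight at most $k-2r$. It is holomorphic at $\infty$, and also at the other cusps, because $\mathrm{SL}_2(\mathbb Z)\subset G^{\rm J}(\mathbb Q)$. Hence it vanishes for $r>k/2$.

Thus $\mathrm L^r_{e_1e_1^t}(\Psi|\gamma)$ vanishes at $\mathrm{diag}(i,\dots,i,iy')$. By density, this holds for all $\gamma\in G^{\rm J}(\mathbb R)$. That group acts transitively on pairs consisting of a point with given $y'$ and a line in $V$. ∎

We say that $\Psi\in\mathcal A_m$ has *order* at most $j$ if every tensor $\mathrm L^r\Psi$ vanishes as soon as more than $j$ of its arguments lie in $V$.

**Proposition 2.3.** *The space $\mathrm P_{k,m}$ is finite dimensional. Its elements of order 0 are the $\Psi_\phi$ with $\phi\in\mathrm J^{\rm cusp}_{k,m}$. The $j$-th graded piece of the filtration by order embeds into the Jacobi cusp forms of index $m$ and weight $\det^k\otimes(\mathrm{Sym}^j)^\vee$. If $n=2$, then $\mathrm P_{k,m}\cong\bigoplus_{\ell=2}^k\mathrm J^{\rm cusp}_{\ell,m}$.*

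*Proof.* Let $\Psi\in\mathcal A_m$ have order at most $j$. For $2r+2\ge j$ and $u\in V$, evaluate $\mathrm L^r\Psi$ at $j$ copies of $u$ and $2r+2-j$ copies of $e_n$. The resulting function $\Theta_r$ depends on $W$ only through $w$, and $\Theta_{r+1}=\partial_w\Theta_r$. Applying $\mathrm L^r$ to (1.5) gives
$$m\,\partial_w\Theta_r+(w\partial_w+r+1)(w\partial_w+r-\kappa)\Theta_r=0.$$
The Wronskian shows that this equation has only one solution, up to scalars, of the form $e^{m/w}$ times a Laurent polynomial. Therefore
$$\Theta_r=\phi(\tau,z;u)\,e(m\omega)\,\partial_w^r\big(g(w/m)\big)$$
with holomorphic $\phi$ independent of $r$.

The symbol map $\Psi\mapsto\phi$ is $G^{\rm J}(\mathbb R)$-equivariant, because $Je_n\equiv e_n\bmod V$. Its kernel consists of the elements of order at most $j-1$. By Lemma 2.2, the order is bounded on $\mathrm P_{k,m}$. This proves all assertions but the last.

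For $n=2$, the symbol has scalar weight $k-j$. There are no Jacobi cusp forms of weight at most 1; the case of weight 1 is Skoruppa's theorem [EZ85, Theorem 5.7]. So let $j\le k-2$, and write $\phi\,e(m\omega)=\sum c(T)e(TZ)$ for a given $\phi\in\mathrm J^{\rm cusp}_{k-j,m}$. The function
$$\Psi_0=\sum_Tc(T)\,e(TZ)\,\partial_x^j\Phi_{T,(x,1)}\big|_{x=0}\in\mathcal A_m$$
has order at most $j$, and its symbol is a fixed nonzero multiple of $\phi$.

The Casimir element $\mathscr C$ of $G^{\rm J}$ acts on holomorphic functions of weight $\ell$ and index $m$ by a non-constant affine function of $(\ell-\frac32)^2$ [BS98]. So it acts on symbols of order $0,\dots,j$ by distinct scalars $c_0,\dots,c_j$. The operator $\prod_{i<j}(\mathscr C-c_i)$ annihilates all elements of order less than $j$, in particular $\Psi_0|\gamma-\Psi_0$ for $\gamma\in\Gamma^{\rm J}$. It commutes with $G^{\rm J}(\mathbb R)$, and therefore preserves Fourier supports. Applied to $\Psi_0$, it yields an element of $\mathrm P_{k,m}$ whose symbol is a nonzero multiple of $\phi$. ∎

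**§2.3 Forms with prescribed principal part.**

**Proposition 2.5.** *For every $\Psi\in\mathrm P_{k,m}$ there is $f_\Psi\in\mathrm H_k$ with principal part $\Psi$. Its shadow is a cusp form and satisfies (0.2).*

*Proof.* For $y'\ge1$, the norms of $\Psi$ and its covariant derivatives are $O(e^{Cy'})$, uniformly in $(\tau,z)$. Indeed, by invariance we may take $\tau$ in a Siegel set and $p$ bounded. Then $W$ is bounded, and positive definite Fourier support makes the functions $\phi_i\,e(m\omega)$ decay exponentially in $\operatorname{tr}y$.

Let $\chi(w)$ be smooth, equal to 1 for $w\le\epsilon$ and to 0 for $w\ge2\epsilon$, with $\epsilon$ small. The sum
$$P=\sum_{\gamma\in\pm\Gamma^{\rm J}\backslash\Gamma}(\chi\Psi)|\gamma$$
is locally finite, and $\|P\|\ll e^{C\,\mathrm{ht}}$. Let $\mathrm L'$ denote the sum of the two non-symmetric components of $\mathrm L$. Each of $\Delta$, $\xi$, and $\mathrm L'$ annihilates $\Psi$, and so maps $\chi\Psi$ to a bounded function supported on $\epsilon\le w\le2\epsilon$. By §1.3, the functions $\Delta P$, $\xi P$, and $\mathrm L'P$ have polynomial growth and lie in $L^2$.

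Set $f_0=-\Delta^{-1}(\Delta P)\in L^2$ and $f_\Psi=P+f_0$. Then $\Delta f_\Psi=0$. The function $\mathrm L'f_\Psi$ lies in $L^2$ and is annihilated by $\Delta$, so it vanishes. By (1.5), $f_\Psi$ is harmonic. It does not depend on $\chi$, because changing $\chi$ changes it by a square integrable solution of $\Delta f=0$. Elliptic estimates show that $f_0$ has polynomial growth, which proves (ii).

Given a Siegel set, we have $Q_Z(c,d)\ge Y[c]\gg1$ on it for $c\ne0$. For small $\epsilon$, only cosets with $c=0$ then contribute to $P$. They have representatives in $\mathrm{GL}_n(\mathbb Z)$, so $P^{\rm sing}=0$ there, and (iii) follows from Parseval's identity. Similarly, if $(\tau,z)$ lies in a given compact set and $\epsilon$ is small, then $P=\Psi$ for large $y'$. Thus $f_\Psi\in\mathrm H_k$ has principal part $\Psi$.

The shadow $\xi f_\Psi$ is holomorphic and square integrable. In weight $k\ge n$, this implies that it is cuspidal [Wei83]. For $G\in\mathrm S_k$ we have $\langle\xi f_0,G\rangle=-\langle f_0,\mathrm LG\rangle=0$. The formula for $\mathrm R_A$ gives
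$$\xi(\chi\Psi)=\chi'(w)\,\Psi(Z;We_n).\tag{2.2}$$
For fixed $w$, the function
$$\phi_m=w^{-\kappa-2}e^{-m/w}e(-m\omega)\,\Psi(Z;We_n)\tag{2.3}$$
transforms like a Jacobi form of weight $k$ and index $m$. It equals $\phi$ if $\Psi=\Psi_\phi$. Unfolding, with $\det Y=y'\det y$ and $y'=(4\pi w)^{-1}$, yields
$$\langle\xi f_\Psi,G\rangle=\langle\xi P,G\rangle=(4\pi)^{-\kappa-1}\int_0^\infty\chi'(w)\,\langle\phi_m,G_m\rangle\,dw.$$
The left side is independent of $\chi$, and $\langle\phi_m,G_m\rangle$ is analytic in $w$. So the latter is constant, and (0.2) follows. ∎

# 3 Fourier coefficients

Fix $f\in\mathrm H_k$, and suppose that
$$\|f\|\ll\exp(C\,\mathrm{ht}^\alpha)\tag{$\mathrm G_\alpha$}$$
for some $\frac12\le\alpha\le1$. For $\alpha=1$ this holds by definition. Positive constants $C$ and $c$ may depend on $f$, but never on $T$. Where we assume $W$ to be bounded, they may depend on that bound.

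Every $f_T$ has totally symmetric derivatives. By (1.5),
$$\mathrm L_Tf_T+(\mathrm E+1)(\mathrm E-\kappa)f_T=0.\tag{3.1}$$
For fixed $W$ and $B$, this says that $U(t,\lambda)=\lambda^{-1}f_T\big((W+tT)/\lambda\big)(B)$ satisfies
$$\partial_tU+\lambda\,\partial_\lambda^2U+(\kappa+2)\,\partial_\lambda U=0.\tag{3.2}$$
This is the radial heat equation on $\mathbb R^{2\kappa+4}$, with time $-t$ and radius $2\sqrt\lambda$.

Integration over $X$ gives
$$|f_T(W)|_W\ll\exp\big(\tfrac12\operatorname{tr}(TW^{-1})+C(h(W)+\|W\|)^\alpha\big).\tag{3.3}$$
By analytic elliptic regularity, $f_T$ extends holomorphically to $\{W^{1/2}(1+B)W^{1/2}:\|B\|<c\}$. There it is bounded by
$$C\exp\big(C|T|_W+C(h(W)+\|W\|)^\alpha\big).\tag{3.4}$$

The *type* at $W$ of a function $F$ on $\mathcal C$ is $\limsup_{\lambda\to\infty}\lambda^{-1}\log|F(W/\lambda)|$. We first show that the type of $f_T$ controls its size uniformly in $T$, and then we determine the type.

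**§3.1 Ultradistributions.** Fix $W\in\mathcal C$, and consider the round sphere $S_W=\{W[v]=1\}$. Let $A\ge1$. A functional $\nu$ on the even polynomial functions on $S_W$ is *$A$-bounded* if
$$|\langle\nu,\psi\rangle|\le\exp\big(CA+CA^{1/3}l^{2/3}\big)\|\psi\|_2$$
for all spherical harmonics $\psi$ of degree $l$. Such a $\nu$ extends to the Gevrey functions of order $7/6$. It is thus an ultradistribution on real projective space, for which cutoff functions and supports are available [Kom73].

Let $\delta$ be small, and let $\psi$ be holomorphic and bounded by 1 on the complex $\delta$-neighborhood of $S_W$. Its harmonic components are $O(e^{-c\delta l})$, so
$$|\langle\nu,\psi\rangle|\le\exp(CA\delta^{-2}).\tag{3.5}$$
Suppose instead that this is only assumed on the complex $\delta$-balls about two points $\pm v_0$. Let $\chi_\delta$ be the dilate of a fixed Gevrey cutoff function, equal to 1 near $\pm v_0$ and supported in the balls of half the radius. The harmonic components of $\chi_\delta\psi$ are $O(\exp(-c(\delta l)^{6/7}))$, so
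$$|\langle\nu,\chi_\delta\psi\rangle|\le\exp\big(C(A\delta^{-2})^{3/2}\big).\tag{3.6}$$

**Lemma 3.1.** *Let $F$ be a real-analytic function on $\mathcal C$ with values in quadratic forms, with totally symmetric derivatives and $(\mathrm E+2)^2F=0$. Suppose that*
$$|F(W')|_W+|\mathrm EF(W')|_W\le\exp(CA\rho^{-2})\quad\text{whenever }\rho^2W\le W'\le W,\ 0<\rho\le1.$$
*Then there are $A$-bounded $\mu_1,\mu_2$ on $S_W$ such that for all $W'\in\mathcal C$*
$$F(W')(B)=\big\langle\mu_1,B[v]W'[v]^{-2}\big\rangle+\big\langle\mu_2,B[v]W'[v]^{-2}\log W'[v]\big\rangle.$$

*Proof.* We may take $W=1$. Suppose first that $\mathrm EF=-2F$. Set
$$\langle\mu,B[v]B_1[v]\cdots B_j[v]\rangle=\frac{(-1)^j}{(j+1)!}\,\mathrm L_{B_1}\cdots\mathrm L_{B_j}F(1)(B).$$
This is well-defined in each degree by total symmetry, and the degrees are compatible by Euler's identity.

For a unit vector $u$ put $W_u=1-r\,uu^t$. For small $r$ we have $F(W_u)(W_u)=\sum_jr^j\langle\mu,(u^tv)^{2j}\rangle$. Let $\psi$ be a spherical harmonic of degree $2l$, and let $du$ be the invariant probability measure. The Funk-Hecke formula gives
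$$\int F(W_u)(W_u)\,\psi(u)\,du=\langle\mu,\psi\rangle\sum_{j\ge l}r^j\,\frac{(1/2)_j}{(n/2)_j}\prod_{i=0}^{l-1}\frac{j-i}{j+i+n/2}.$$
By analyticity, this holds for $0\le r<1$. Take $r=1-\rho^2$ with $\rho\le\frac12$. All terms of the sum are positive, and the one with $j=\lceil l/\rho\rceil$ is at least $c(j+1)^{-n}e^{-Cl\rho}$. Choosing $\rho=\min(\frac12,(A/l)^{1/3})$ shows that $\mu$ is $A$-bounded. The analytic functions $F(W')(B)$ and $\langle\mu,B[v]W'[v]^{-2}\rangle$ have the same Taylor series at 1, so they agree.

In general, apply this to $(\mathrm E+2)F$ to obtain $\mu_2$. Subtracting the logarithmic term from $F$ leaves a homogeneous function. It satisfies the same bound, by (3.5) with $\delta=c\rho$, and it yields $\mu_1$. ∎

**§3.2 Plane wave expansions.** Define
$$h_1(x,t)=x^{-2}\int_0^1e^{rt/x}(1-r)^{\kappa+1}dr,\qquad h_2(x,t)=x^{-2}\int_0^1e^{rt/x}(1-r)^{\kappa+1}\log\frac{1-r}x\,dr.$$
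For bounded $W$ we use the notation
$$N=1+|T|_W+h(W)^\alpha,\qquad A=N^{1-\alpha/2},\qquad\theta=\tfrac{15}{16}.$$

**Proposition 3.2.** *Let $W$ be bounded. There are $A$-bounded $\nu_1,\nu_2$ on $S_W$ such that for all $W'\in\mathcal C$*
$$f_T(W')(B)=\sum_{j=-\kappa}^1F_j(W')(B)+\sum_{i=1}^2\big\langle\nu_i,B[v]\,h_i(W'[v],T[v])\big\rangle.\tag{3.7}$$
*Here $(\mathrm E+j)^2F_j=0$ and $|F_j(W)|_W+|\mathrm EF_j(W)|_W\le e^{CA}$.*

*Proof.* We solve (3.2) in the variable $\lambda$. The Bessel equation $\lambda b''+(\kappa+2)b'+\zeta b=0$ has solutions
$$I(\lambda\zeta)\quad\text{and}\quad\lambda^{-\kappa-1}K(\lambda\zeta)+\zeta^{\kappa+1}I(\lambda\zeta)\log\lambda,$$
where $I(x)$ and $K(x)$ are entire and $O(e^{C\sqrt{|x|}})$. Their Wronskian is a nonzero multiple of $\lambda^{-\kappa-2}$ that does not depend on $\zeta$. So the solution with given Cauchy data at $\lambda=1$ is a combination of these two whose coefficients are entire in $\zeta$ and $O(e^{C\sqrt{|\zeta|}})$.

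In an entire function of this growth we may substitute $\zeta=\partial_t$. By Cauchy's estimate, the resulting operator, evaluated at $t=0$, has norm $O(e^{C/r})$ on bounded holomorphic functions on $|t|<r$. The Cauchy data of $U$ are holomorphic for $|t|<c/(1+|T|_W)$ and bounded by (3.4). Uniqueness in the analytic Cauchy problem now gives an expansion
$$f_T=\sum_{j\ge-\kappa}F_j,\qquad(\mathrm E+j)^2F_j=0,$$
that converges on all of $\mathcal C$. For each fixed $j$, the real-analytic functions $F_j$ and $\mathrm EF_j$ obey a bound of the form (3.4) at every point of $\mathcal C$.

Comparing degrees, we see that every $F_j$ has totally symmetric derivatives, and that
$$\mathrm L_TF_j+(\mathrm E+1)(\mathrm E-\kappa)F_{j+1}=0.$$
In particular, $F_2$ determines all $F_j$ with $j>2$.

Let $\rho^2W\le W'\le W$, and put $W''=\rho^{-2}N^{1/2}W'\ge N^{1/2}W$. Then
$$|T|_{W''}\le N^{1/2},\qquad h(W'')^\alpha\le A,\qquad\|W''\|\ll\rho^{-2}N^{1/2}.$$
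So (3.4) is at most $\exp(CA\rho^{-2})$ at $W''$. Rescaling from $W''$ to $W'$ costs a polynomial factor. This gives the asserted bound for $j\le1$, and shows that Lemma 3.1 applies to $F_2$.

The function
$$x^{-\sigma-1}\int_0^1e^{rt/x}(1-r)^{\sigma+\kappa}dr=\sum_{i\ge0}\frac{t^i\,x^{-\sigma-1-i}}{(\sigma+\kappa+1)_{i+1}}$$
is annihilated by $t\partial_x+(x\partial_x+1)(x\partial_x-\kappa)$ except for one term of degree $-\sigma-1$. Thus, with $x=W'[v]$ and $t=T[v]$, its consecutive terms satisfy the same recursion as the $F_j$. At $\sigma=1$, its value is $h_1$ and its $\sigma$-derivative is $h_2$. The leading terms of these two span $x^{-2}$ and $x^{-2}\log x$. We may therefore choose linear combinations $\nu_1,\nu_2$ of $\mu_1,\mu_2$ for which the last sum in (3.7) starts with $F_2$. By the recursion, it equals $\sum_{j\ge2}F_j$. ∎

**Lemma 3.3.** *Let $F$ be holomorphic for $\operatorname{Re}\lambda>0$, continuous up to the boundary, and bounded by $\exp(CN\operatorname{Re}\lambda+CN^\theta|1+\lambda|^\theta)$. If $\limsup_{\lambda\to+\infty}\lambda^{-1}\log|F(\lambda)|\le\beta$, then $|F(1)|\le\exp(\beta+C'N^\theta)$, where $C'$ depends only on $C$.*

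*Proof.* For suitable $C''$, the function $F(\lambda)\exp(-\beta\lambda-C''N^\theta(1+\lambda)^\theta)$ is bounded by 1 on the imaginary axis. It has exponential type, and its type on the positive axis is at most 0. By the Phragmén-Lindelöf principle, it is bounded by 1. ∎

**Corollary 3.4.** *If $W$ is bounded and the type of $f_T$ at $W$ is at most $\beta$, then $|f_T(W)|_W\le\exp(\beta+CN^\theta)$.*

*Proof.* Equation (3.7) continues $\lambda^{\kappa+1}f_T(W/\lambda)$ to $\operatorname{Re}\lambda\ge0$. On the complex $\delta$-neighborhood of $S_W$ we have $\operatorname{Re}(\lambda T[v])\le CN\operatorname{Re}\lambda+C\delta N|\lambda|$. Apply (3.5) with $\delta=c\min(1,(A/N|\lambda|)^{1/3})$. Since $A\le N^{3/4}$, we obtain
$$|\lambda^{\kappa+1}f_T(W/\lambda)|_W\le\exp\big(CN\operatorname{Re}\lambda+CN^{11/12}|1+\lambda|^{2/3}\big).\tag{3.8}$$
Now use Lemma 3.3. ∎

**§3.3 Indices that are not positive semi-definite.**

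**Proposition 3.5.** *If $T$ has at least two negative eigenvalues, then $f_T=0$. If it has exactly one, then for bounded $W$*
$$|f_T(W)\,e(TZ)|_W\le\exp\big(-\tfrac12|T|_W+CN^\theta\big).\tag{3.9}$$

*Proof.* Let $t_-<0$ be the least eigenvalue of $TW^{-1}$. We first prove that
$$|f_T(W)|_W\le\exp(t_-+CN^\theta).\tag{3.10}$$
Put $t_0=-1/t_-$, so that $W+t_0T$ is positive semi-definite and singular. By continuity, we may assume that its kernel is a line that contains no nonzero rational vector.

Let $s=t_0-t$ tend to $0^+$. Then $\operatorname{tr}(T(W+tT)^{-1})=-1/s+O(1)$. Moreover, $h(W+tT)=o(1/s)$. Indeed, $(W+tT)[d]\ge(s/t_0)W[d]$ for all $d$, while for each fixed integral $d\ne0$ the left side stays bounded away from zero. By (3.3), we have $U(t,\lambda)\ll e^{-\lambda/(3s)}$ for small $s$ and $\lambda\ge1$.

On the region $0<s\le t_0$, $\lambda\ge1$, the function $U$ thus solves the heat equation with time $s$ and zero initial values. It is bounded on $\lambda=1$ and is $O(e^{C\lambda})$ throughout. Tychonoff's maximum principle bounds it by a multiple of the heat kernel
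$$(s+\epsilon)^{-\kappa-2}e^{-\lambda/(s+\epsilon)},$$
for every $\epsilon>0$. Hence the type of $f_T$ at $W$ is at most $-1/t_0=t_-$. Corollary 3.4 gives (3.10).

If $t_-$ is the only negative eigenvalue, then (3.10) is equivalent to (3.9), because $|e(TZ)|=\exp(-\frac12\operatorname{tr}(TW^{-1}))$.

Otherwise, given $W$, choose real coordinates in which $W=\mathrm{diag}(W_2,W_3)$, with $W_2$ of size 2, and in which $T$ is negative definite on the first two coordinates. Fix $W_3$ and vary $W_2$. By total symmetry, each component of $f_T$ satisfies the wave equation $\det(\partial_{W_2})f_T=0$ on the light cone $W_2>0$.

Suppose that $W_2$ stays bounded and its least eigenvalue $\epsilon$ tends to zero. Then $t_-\le-c/\epsilon$ and $N\ll1/\epsilon$, so $f_T=O(e^{-c/\epsilon})$ by (3.10). The extension by zero is therefore a distributional solution of the wave equation on $\mathbb R^3$. It vanishes in the past, and hence everywhere. ∎

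**§3.4 Positive definite indices.**

**Proposition 3.6.** *For $T>0$ there is a unique ultradistribution $\nu_T$ on real projective space such that $f_T-\langle\nu_T,\Phi_{T,v}\rangle$ has type at most 0 at every $W$. There is $M$, depending only on $f$, such that $\nu_T$ is supported on the finitely many lines $\mathbb Rd$ with $0\neq d\in\mathbb Z^n$ and $T[d]\le M$.*

*Proof.* In $h_1$ and $h_2$, write $\int_0^1=\int_{-\infty}^1-\int_{-\infty}^0$. In (3.7), the second integral contributes a term of polynomial growth along every ray $W'/\lambda$. The first is a gamma integral. It contributes $\langle\nu_T,\Phi_{T,v}\rangle$, where
$$\nu_T=T[v]^{-1}\big(c_1\nu_1+(c_2-c_1\log T[v])\,\nu_2\big).\tag{3.11}$$
Here $c_1$ and $c_2$ are the value and the derivative of the gamma function at $\kappa+2$.

For any ultradistribution $\nu$, the type of $\langle\nu,\Phi_{T,v}\rangle$ at $W$ is at most the maximum of $T[v]/W[v]$ on the support of $\nu$. We need the following converse:

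$(*)$ If the type is at most $\beta>0$ at all $W'$ near $W$, then $\nu$ vanishes where $T[v]>\beta W[v]$.

To see this, put $x=W'[v]/T[v]$ and evaluate at $B=T$. Up to the factor $\lambda^{-\kappa}$, we obtain $\langle\nu,x^\kappa e^{\lambda/x}\rangle$. This is the Laplace transform of a compactly supported ultradistribution in the variable $1/x$. By the Paley-Wiener theorem, its type is the right endpoint of the support. So $\langle\nu,\psi(x)\rangle=0$ for all Gevrey functions $\psi$ supported in $x<1/\beta$.

Differentiating in $W'$ gives $\langle\nu,\psi^{(j)}(x)(B[v]/T[v])^j\rangle=0$. Every admissible $\psi$ is the $j$-th derivative of another one. Hence $\psi(x)\nu$ annihilates all even polynomials on $S_T$, and so it vanishes. This proves $(*)$, and with it the uniqueness of $\nu_T$.

By (3.3), the type of $f_T$ at $W$ is at most the continuous function $\frac12\operatorname{tr}(TW^{-1})+Ch(W)$. Set $M=4C$, and let $\mathbb Ru$ be a line that is not among those in the statement. Choose $W_*\ge0$ with kernel $\mathbb Ru$, and put $W=W_*+\epsilon T$. For small $\epsilon$,
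$$T[u]/W[u]=1/\epsilon,\qquad\operatorname{tr}(TW^{-1})=1/\epsilon+O(1),\qquad h(W)\le1/(M\epsilon).$$
The type near $W$ is thus at most $\frac3{4\epsilon}+O(1)<1/\epsilon$. By $(*)$, the line $\mathbb Ru$ is not in the support of $\nu_T$. ∎

# 4 The Koecher principle

**§4.1 Extraction of the principal part.** Let $f\in\mathrm H_k$, and take $\alpha=1$. For $T>0$, let $\nu'_T$ be the part of $\nu_T$ supported on the line $\mathbb Re_n$. Set
$$\Psi_T=\langle\nu'_T,\Phi_{T,v}\rangle,\qquad\Psi_m=\sum_{T>0,\ T_{nn}=m}\Psi_T\,e(TZ),\qquad f_m=\sum_{T_{nn}=m}f_T\,e(TZ).$$
By Proposition 3.6, we have $\Psi_m=0$ for $m>M$.

**Proposition 4.1.** *For every $m\ge1$ we have $\Psi_m\in\mathrm P_{k,m}$. Moreover, $f_m-\Psi_m=O(\exp(Cy'^{\,\theta}))$ as $y'\to\infty$, locally uniformly in $(\tau,z)$.*

*Proof.* Constants may now depend on $m$.

*Step 1: Convergence.* Since $\nu'_T$ is supported at one point, $w^{-\kappa}\Psi_T$ is an entire function of the coordinates $(W_1,p,1/w)$ of (1.2). Let $(W_1,p)$ range over a bounded complex set, and let $R=|T|+|w|^{-1}$. We claim that for complex $\lambda$
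$$\big|(\lambda/w)^\kappa e^{-\lambda m/w}\,\Psi_T(W/\lambda)\big|\le\exp\big(CR^\theta(1+|\lambda|)^\theta\big).\tag{4.1}$$

By uniqueness, we may compute $\nu_T$ from (3.11) using the sphere attached to any bounded matrix. We use $\mathrm{diag}(1,\dots,1,R^{-1})$, for which $N\asymp R$ and $A\asymp R^{1/2}$. The points of the complex $\delta$-ball about $\sqrt R\,e_n$ on this sphere are multiples of vectors $v=(R^{-1/2}x,1)$ with $x=O(\delta)$. Positivity of $T$ gives $T_{in}\ll\sqrt R$. Hence
$$T[v]=m\,(1+O(\delta)),\qquad W[v]=w\,(1+O(\delta)).$$

Suppose that a line $\mathbb Rd$ with $d\in\mathbb Z^n$ and $T[d]\le M$ meets this ball. Then $d_n$ is bounded and the other entries of $d$ are $O(\delta)$, so they vanish if $\delta<c$. Thus $\nu'_T=\chi_\delta\nu_T$.

By (3.6), the left side of (4.1) is at most
$$\exp\big(C\delta R|\lambda|+CR^{3/4}\delta^{-3}\big).$$
The choice $\delta=c\,(R(1+|\lambda|))^{-1/16}$ proves (4.1).

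Taking $\lambda=1$, we see that $\Psi_m$ converges to a holomorphic function on $\mathbb H_n\times\{W_{nn}\ne0\}$. As a superposition of plane waves, it is harmonic and annihilated by $\xi$. For fixed $\tau$, $z$, and $\operatorname{Re}\omega$, it equals $y'^{-\kappa}e^{2\pi my'}$ times an entire function of $y'$ of order at most $\theta$.

*Step 2: The remainder.* Let $(\tau,z)$ range over a compact set, and let $y'\ge1$. For $T>0$ with $T_{nn}=m$ we have $N\asymp R$.

The support of $\nu_T-\nu'_T$ consists of lines $\mathbb Rd$ with $T[d]\le M$ and $d_1\neq0$, where $d=(d_1,d_n)$. These satisfy $W[d]\ge W_1[d_1]\ge c$. So the type of $f_T-\Psi_T$ at $W$ is bounded above independently of $T$ and $y'$. By (3.8) and (4.1), Lemma 3.3 applies to $\lambda^{\kappa+1}(f_T-\Psi_T)(W/\lambda)$. It shows that $(f_T-\Psi_T)\,e(TZ)$ satisfies the bound (3.9).

The other non-singular indices satisfy (3.9) by Proposition 3.5. Since $|T|_W\gg|T|$, the sum of all these terms is $O(\exp(Cy'^{\,\theta}))$. The singular indices contribute the $m$-th Fourier-Jacobi coefficient of $f^{\rm sing}$, which has polynomial growth.

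*Step 3: Modularity.* Let $\gamma\in\Gamma^{\rm J}$. It preserves $y'$ and $f_m$. By Step 2, we have $\Psi_m|\gamma-\Psi_m=O(\exp(Cy'^{\,\theta}))$. By Step 1, for fixed $\tau$, $z$, and $\operatorname{Re}\omega$, this difference is $y'^{-\kappa}e^{2\pi my'}$ times an entire function of order less than 1. An entire function of order less than 1 that decays exponentially along a ray is zero. So $\Psi_m$ is $\Gamma^{\rm J}$-invariant.

*Step 4: Finite order.* Fix $r>k/2$. Lemma 2.2 gives $\mathrm L^r_{uu^t}\Psi_T=0$ for all $u\in V$ and all $T$. Differentiate this identity $j$ more times, and evaluate at a positive multiple $xT$ of $T$ with $g^{(r+j)}(x)\ne0$. We find that $((u^tv)^2/T[v])^r\nu'_T$ annihilates all even polynomials on $S_T$, so it vanishes.

Therefore $\nu'_T$ is a combination of derivatives of order less than $2r$ of the delta distribution at $\mathbb Re_n$. Consequently, all $e^{-m/w}\Psi_T$ lie in one finite dimensional space of polynomials in $1/w$ and $W$. This shows that $\Psi_m\in\mathrm P_{k,m}$. ∎

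**§4.2 Forms without principal part.**

**Proposition 4.2.** *If $f\in\mathrm H_k$ and all the functions $\Psi_m$ attached to it vanish, then $f=0$.*

*Proof.* By uniqueness in Proposition 3.6, we have $\nu'_T=0$ for all $T>0$. The family $(\nu_T)$ is equivariant under $\mathrm{GL}_n(\mathbb Z)$, which acts transitively on rational lines. Hence $\nu_T=0$ for all $T>0$, and these $f_T$ have type at most 0.

Suppose that $(\mathrm G_\alpha)$ holds. By Corollary 3.4 and Proposition 3.5, the bound (3.9) then holds for every non-singular $T$. Such a $T$ has a nonzero last row. On a Siegel set, (1.6) therefore gives $|T|_W\gg|T|+\mathrm{ht}^{1/2}$. Summing over $T$, we obtain
$$\|f-f^{\rm sing}\|\ll\exp\big(-c\,\mathrm{ht}^{1/2}+C\,\mathrm{ht}^{\alpha\theta}\big).\tag{4.2}$$
Since $f^{\rm sing}$ has polynomial growth, $(\mathrm G_\alpha)$ implies the same bound with $\max(\alpha\theta,\frac12)$ in place of $\alpha$.

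Starting from $\alpha=1$, we reach $\alpha=\frac12$ in finitely many steps. Then (4.2) shows that $f-f^{\rm sing}$ is bounded on Siegel sets. By Condition (iii), $f$ is square integrable. As $\Delta f=0$, it vanishes by §1.2. ∎

**§4.3 Proofs of the main theorems.**

*Proof of Theorem I.* Given $f\in\mathrm H_k$, let $\Psi_m$ be as in Proposition 4.1. Using Proposition 2.5, form
$$f'=f-\sum_{m\le M}f_{\Psi_m}\in\mathrm H_k.$$
Its Fourier-Jacobi coefficients of positive index are $O(\exp(Cy'^{\,\theta}))$. The functions that Proposition 4.1 attaches to $f'$ thus grow subexponentially, and so they vanish by §2.1. Proposition 4.2 shows that $f'=0$.

Hence $f=\sum f_{\Psi_m}$. In particular, $f$ has principal part $\sum\Psi_m$ and is determined by it. Every principal part occurs by Proposition 2.5. ∎

*Proof of Theorem II.* By Theorem I and Proposition 2.5, the operator $\xi$ maps $\mathrm H_k$ into $\mathrm S_k$, and (0.2) holds. Suppose that $G\in\mathrm S_k$ is orthogonal to the image. Applying (0.2) to the principal part $\Psi_{G_m}$ gives $\langle G_m,G_m\rangle=0$ for every $m$. So $G=0$, and $\xi$ is surjective. ∎

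*Remark 4.3.* The splitting of a harmonic weak Maaß form also has an analogue. Let $\xi f=\sum a(T)e(TZ)$, and put $q_\kappa(x)=\sum_{i=0}^\kappa\frac{\kappa!}{(\kappa-i)!}x^i$. With $dv$ the invariant probability measure on $S_T$, define the Eichler integral
$$f^-(Z;u)=\sum_{T>0}a(T)\,e(TZ)\int_{S_T}(u^tv)^2\,q_\kappa(W[v])\,dv.$$
By (1.4), it is harmonic and $\xi f^-=\xi f$. The difference $f-f^-$ plays the role of the mock modular form. It is annihilated by the first order operators $\xi$ and $\mathrm L'$, which replace the Cauchy-Riemann equation of degree 1.
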